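# The largest *d*-invariant in the symmetric group is attained by a hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $d$-invariant of a Bruhat interval is, up to sign, the second coefficient of its Kazhdan–Lusztig $R$-polynomial. Ellenberg, Libedinsky, Plaza, Simental and Williamson raised the possibility that its maximum over $S_n$ equals the largest rank of a Boolean interval in $S_n$. We prove this for every $n$. For $2^m\le n<2^{m+1}$, the common value is $\frac n2(m-1+n/2^m)-O(\sqrt n)$. The error term vanishes when $n$ is a power of two or a multiple of $2^{\lceil m/2\rceil+1}$. We also show that the $d$-invariant counts the connected components occurring in the flag positroid of the interval.

## 1. Introduction

For $u\le v$ in the Bruhat order on $S_n$, put $\ell=\ell(v)-\ell(u)$ and write
$$R_{u,v}(q)=q^{\ell}-d_{u,v}\,q^{\ell-1}+\cdots .$$
The *$d$-invariant* $d_{u,v}$ has several other meanings [ELPSW, BGL]:

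- It is the number of frozen variables of the cluster structure on the open Richardson variety.
- It is $\dim\operatorname{Ext}^{\ell-1}(M_u,M_v)$ for the corresponding Verma modules.
- The coefficient of $q$ in the Kazhdan–Lusztig polynomial $P_{u,v}$ is the number of coatoms of $[u,v]$ minus $d_{u,v}$.

Let $D(n)$ be the largest $d$-invariant in $S_n$. Let $Q(n)$ be the largest rank of a Boolean interval, or hypercube, in $S_n$. The $d$-invariant of a hypercube is its rank, so $Q(n)\le D(n)$.

### Previous results

Reading [Re] posed the problem of determining $Q(n)$ and proved $Q(n)\ge n-1+\lfloor (n-2)/2\rfloor$. Ellenberg, Libedinsky, Plaza, Simental and Williamson [ELPSW] searched for large $d$-invariants and proved $Q(2^m)\ge m2^{m-1}$. They noted that $Q(n)$ "possibly is equal to" $D(n)$.

A *good edge-labelling* of a graph is a real labelling with at most one nondecreasing path from any vertex to any other. Let $f(n)$ be the largest number of edges of an $n$-vertex graph with such a labelling. Mehrabian, Mitsche and Prałat [MMP] proved
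$$b(n)\le f(n)\le \tfrac n2\log_2 n,$$
where $b(n)$ is the total number of binary ones in $0,\dots,n-1$. Klein [Kl] recently proved $Q(n)\le f(n)$. He deduced $Q(2^m)=m2^{m-1}$ and $Q(10)=f(10)=16$.

Klein's theorem concerns only Boolean intervals. For $D(n)$, the best earlier upper bound I know is quadratic: $d_{u,v}$ is at most the number of coatoms, which is at most $\lfloor n^2/4\rfloor$ [AR].

### New results

**Theorem 1.** $D(n)=Q(n)$ for every $n\ge1$.

For $2^m\le n<2^{m+1}$ put
$$B(n)=\frac n2\Bigl(m-1+\frac n{2^m}\Bigr).$$
Then $B(n)\le\frac n2\log_2n$, with equality only at powers of two.

**Theorem 2.** For every $n\ge1$,
$$B(n)-13\sqrt n\ \le\ D(n)=Q(n)\ \le\ f(n)\ \le\ B(n).$$
If $n$ is a power of two or a multiple of $2^{\lceil m/2\rceil+1}$, then $D(n)=Q(n)=f(n)=B(n)$.

In particular $D(2^m)=m2^{m-1}$, so the intervals of [ELPSW] maximize the $d$-invariant among all intervals.

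Theorem 2 also improves the bounds of [MMP] and [Kl] by terms linear in $n$. For $n=3\cdot2^j$ with $j\ge3$, the exact value is $b(n)+n/12$, which is about $0.042n$ below $\frac n2\log_2n$. For example, $D(24)=Q(24)=f(24)=54$. I do not determine the exact value for every $n$.

For $x\in S_n$ write $x[k]=\{x_1,\dots,x_k\}$. The sets $x[k]$ with $x\in[u,v]$ are the bases of a positroid $P_k$. The sequence $(P_0,\dots,P_n)$ is the *flag positroid* of $[u,v]$.

**Theorem 3.** The invariant $d_{u,v}$ is the number of pairs $(S,\rho)$ such that $|S|\ge2$ and $S$ is a connected component of rank $\rho$ of at least one $P_k$.

For example, $[1324,4231]$ has the four pairs $(1234,1)$, $(12,1)$, $(34,1)$ and $(1234,3)$.

### Method

The starting point is the idea of Rizer and Yip [RY]. They build a Bruhat interval one rank at a time, as a chain of elementary positroid quotients. Each step is encoded by a single positroid on $\{0,1,\dots,n\}$; a similar lift appears in [BEW].

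We follow how direct sum decompositions merge and split along this chain. Each step acts inside a "window" of values. Rearranging the steps that share a largest window turns any interval into a play of a simple game, and every play produces a hypercube. Theorem 1 needs only the decompositions along initial segments of the ground set. Theorem 3 uses all decompositions, together with the positivity of the lift.

## 2. Cuts and windows

Write $[j]=\{1,\dots,j\}$ and $(a,b]=\{a+1,\dots,b\}$. For nonempty sets of integers, $A<B$ means $\max A<\min B$. Right multiplication by $s_k$ exchanges positions $k$ and $k+1$.

We use two standard facts about Bruhat order [BB, Chapter 2].

- Put $r_x(k,j)=|x[k]\cap[j]|$. Then $x\le y$ if and only if $r_x\ge r_y$ everywhere.
- For fixed $s=s_k$, the maps $x\mapsto x^-=\min(x,xs)$ and $x\mapsto x^+=\max(x,xs)$ preserve order.

Let $u\le v$ and $s=s_k$. The recurrence for $R$-polynomials gives the following rules. (See [BGL, §2], which uses left multiplication; recall that $R_{u,v}=R_{u^{-1},v^{-1}}$.)

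**(R1)** Suppose $u$ and $v$ both have an ascent at $k$, or both have a descent at $k$. Then $[us,vs]$ is an interval of the same length, and $d_{us,vs}=d_{u,v}$. We call this replacement a *slide at $k$*.

**(R2)** Suppose $u$ has an ascent and $v$ has a descent at $k$. Then $u\le vs$ and $d_{u,v}=d_{u,vs}+\varepsilon$, where $\varepsilon=1$ if $us\not\le vs$ and $\varepsilon=0$ otherwise.

Together with $d_{u,u}=0$, these rules determine $d$ by induction on $\ell(v)$.

The number $d_{u,v}$ depends only on the poset $[u,v]$ [Pa, BGL]. Applying (R2) to $[e,s_1s_3\cdots s_{2h-1}]$ therefore shows that every hypercube of rank $h$ has $d$-invariant $h$.

Fix $u\le v$ and put $\Delta=r_u-r_v\ge0$. Then
$$\Delta(k,j)-\Delta(k-1,j)=\mathbf 1(u_k\le j)-\mathbf 1(v_k\le j).\tag{1}$$
The set of *cuts at level $k$* is
$$T_k=\{j\in\{0,\dots,n\}:\Delta(k,j)=0\}.$$
Equivalently, $j\in T_k$ when $P_k$ is the direct sum of its restrictions to $[j]$ and $(j,n]$. Every $T_k$ contains $0$ and $n$, and $T_0=T_n=\{0,\dots,n\}$.

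For $1\le k\le n$, the *$k$-th window* is $I_k=(a,b]$, where $a,b$ are the consecutive elements of $T_{k-1}\cap T_k$ with $a<u_k\le b$.

**Lemma 4.**

(a) $x_k\in I_k$ for all $x\in[u,v]$.

(b) If $I_k=(a,b]$, then $\Delta(k,j)=\Delta(k-1,j)$ unless $a<j<b$.

(c) Suppose $I_{k+1}=\dots=I_l$. Let $u'\le v'$ be obtained from $u,v$ by rearranging the entries in positions $k+1,\dots,l$ of each. Then the windows of $[u',v']$ satisfy $I'_i\subseteq I_i$ for all $i$.

(d) If $I_k\cap I_{k+1}=\emptyset$, then the slide at $k$ is defined. It exchanges these two windows and fixes the others.

*Proof.* (a) If $j\in T_{k-1}\cap T_k$, then $r_x=r_u$ at both $(k-1,j)$ and $(k,j)$. So $x_k\le j$ if and only if $u_k\le j$.

(b) By (a), $u_k,v_k\in(a,b]$. Now apply (1).

(c) The function $\Delta$ is unchanged at levels $\le k$ and $\ge l$. So the windows outside positions $k+1,\dots,l$ are unchanged. Write $I_l=(a,b]$. We have $a,b\in T_k$, and $u'_i,v'_i\in(a,b]$ for $k<i\le l$. By (1), $a$ and $b$ are cuts of $[u',v']$ at all levels $k,\dots,l$. Hence $I'_i\subseteq(a,b]$ for $k<i\le l$.

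(d) The slide is defined by (a). It changes $\Delta$ only at level $k$, where
$$\Delta'(k,j)=\Delta(k-1,j)+\Delta(k+1,j)-\Delta(k,j).$$
Let $I_k=(a,b]$ and $a\le j\le b$. Part (b) for $I_{k+1}$ gives $\Delta(k+1,j)=\Delta(k,j)$. Hence
$$\bigl(\Delta'(k,j),\Delta'(k+1,j)\bigr)=\bigl(\Delta(k-1,j),\Delta(k,j)\bigr).$$
Since $u'_{k+1}=u_k$, we get $I'_{k+1}=I_k$. Symmetrically, $I'_k=I_{k+1}$. ∎

**Lemma 5.** Suppose $\varepsilon=1$ in (R2). Then some $j$ with $u_k\le j<u_{k+1}$ is a cut of $[u,vs]$ at each of the levels $k-1,k,k+1$.

*Proof.* Let $\Delta=r_u-r_{vs}\ge 0$. The function $r_{us}$ differs from $r_u$ only at the points $(k,j)$ with $u_k\le j<u_{k+1}$, where it is smaller by one. Since $us\not\le vs$, one of these points has $\Delta(k,j)=0$. By (1), $\Delta(k-1,j)\le0$ and $\Delta(k+1,j)\le0$. So both vanish. ∎

## 3. A game that produces hypercubes

A *position* is a list $(K_1,\dots,K_n)$ of nonempty subsets of $[n]$. A *play* starts from $(\{1\},\dots,\{n\})$ and uses two kinds of move.

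- **Swap.** If $K_k<K_{k+1}$ or $K_{k+1}<K_k$, exchange the two entries.
- **Merge.** If $K_k<K_{k+1}$, replace both entries by $K_k\cup K_{k+1}$.

The *score* of a play is its number of merges. Let $G(n)$ be the largest possible score.

**Proposition 6.** If a play has score $h$, then $S_n$ contains a hypercube of rank $h$.

*Proof.* We first prove a standard product property (compare [Re]). Let $s=s_k$, and suppose every $x\in[y,z]$ has an ascent at $k$. We claim that
$$[y,z]\times\{0<1\}\longrightarrow[y,zs],\qquad (x,e)\mapsto xs^e,$$
is a poset isomorphism.

It is a bijection, because $y\le w\le zs$ if and only if $y\le w^-\le z$. For $x,x'\in[y,z]$, the conditions $x\le x'$, $xs\le x's$ and $x\le x's$ are equivalent, since $w\mapsto w^\pm$ preserve order. Finally, $xs\le x'$ is impossible, since $xs$ would then be an element of $[y,z]$ with a descent at $k$. This proves the claim.

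In particular $[ys,zs]=[y,z]s\cong[y,z]$. Left multiplication by the longest permutation shows that this last statement also holds if every $x\in[y,z]$ has a descent at $k$.

Now follow the play. We maintain a hypercube $[y,z]$ whose rank is the current score and whose elements satisfy $x_i\in K_i$ for all $i$. Start with the interval consisting of the identity. At a swap, pass to $[ys_k,zs_k]$. At a merge, pass to $[y,zs_k]$. The statements above show that both properties are preserved. ∎

Thus $G(n)\le Q(n)\le D(n)$.

## 4. Proof of Theorem 1

Call $[u,v]$ *playable* if some play of score $d_{u,v}$ ends in a position with $K_i\subseteq I_i$ for all $i$.

**Proposition 7.** Every Bruhat interval in $S_n$ is playable.

*Proof.* We use lexicographic induction on the pair
$$\Bigl(\ell(v)-\ell(u),\ \sum_i|I_i|\Bigr).$$
If all windows are singletons, then $u=v$ by Lemma 4(a), and swaps alone suffice. Otherwise let $I=I_t=(a,b]$ be a window of largest size, so $b-a\ge2$.

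A slide as in Lemma 4(d) preserves $d$ and the induction parameter. It also preserves playability, because entries lying in disjoint windows can be swapped. We may therefore use such slides freely.

**Step 1: we may assume that there are $k<l$ and $p,p'$ with**
$$I_{k+1}=\dots=I_l=I,\qquad p\in T_k,\qquad p'\in T_l,\qquad a<p,p'<b.\tag{2}$$

Call level $i$ *solid* if $a,b$ are consecutive elements of $T_i$. Levels $0$ and $n$ are not solid. Let $k$ be the largest non-solid level with $k<t$. Let $l'$ be the smallest non-solid level with $l'\ge t$.

Take $k<i\le l'$ with $i\ne t$. One of the levels $i-1,i$ is solid, so neither of the two cuts bounding $I_i$ lies strictly between $a$ and $b$. Thus $I_i$ contains $I$ or is disjoint from it. By maximality, each of $I_{k+1},\dots,I_{l'}$ equals $I$ or is disjoint from $I$.

By Lemma 4(b), $a$ and $b$ are cuts at all levels $k,\dots,l'$. Since $k$ and $l'$ are not solid, there are $p\in T_k$ and $p'\in T_{l'}$ strictly between $a$ and $b$.

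Use Lemma 4(d) to move the copies of $I$ among these windows to the front, into positions $k+1,\dots,l$. Levels $k$ and $l'$ do not change. The windows in positions $l+1,\dots,l'$ are now disjoint from $I$, so $p'\in T_l$ by Lemma 4(b). This gives (2).

Let $\mathcal C$ be the set of intervals reachable from $[u,v]$ by slides at indices $i$ with $k<i<l$. All of them have the same length and $d$-invariant as $[u,v]$.

**Step 2: suppose (R2) applies to some $[u',v']\in\mathcal C$ at an index $i$ with $k<i<l$.**

The interval $[u',v's_i]$ is shorter, hence playable. By Lemma 4(c), the final position of its play satisfies $K_h\subseteq I_h$ for all $h$. The score is $d_{u,v}-\varepsilon$, so we are done if $\varepsilon=0$.

If $\varepsilon=1$, Lemma 5 gives $j$ such that the $i$-th and $(i+1)$-st windows of $[u',v's_i]$ lie in $[j]$ and $(j,n]$ respectively. So $K_i<K_{i+1}$, and we may merge them. Their union lies in $I=I_i=I_{i+1}$. Hence $[u,v]$ is playable.

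**Step 3: suppose Step 2 does not apply.**

Then for every $[u',v']\in\mathcal C$ and $k<i<l$, the slide at $i$ is defined whenever $v'$ has a descent at $i$. It is also defined whenever $u'$ has an ascent at $i$. So by slides we can sort positions $k+1,\dots,l$ of $v$ into increasing order. Alternatively, we can sort those positions of $u$ into decreasing order.

If $p'\le p$, choose $[u',v']\in\mathcal C$ with $v'_{k+1}<\dots<v'_l$. Then
$$v'_{k+1}\le p\quad\text{or}\quad v'_l>p'.$$
If $p<p'$, choose it with $u'_{k+1}>\dots>u'_l$. Then
$$u'_{k+1}>p\quad\text{or}\quad u'_l\le p'.$$

We still have $\Delta'(k,p)=\Delta'(l,p')=0$. In either display, the first alternative gives $\Delta'(k+1,p)\le0$ by (1). Then $p$ is a cut at levels $k$ and $k+1$, so $I'_{k+1}\neq I$. The second alternative gives $\Delta'(l-1,p')\le0$, so $I'_l\ne I$.

By Lemma 4(c), $I'_i\subseteq I_i$ for all $i$, and we have shown that one inclusion is strict. So $[u',v']$ is playable by induction. The same play shows that $[u,v]$ is playable. ∎

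Proposition 7 gives $D(n)\le G(n)$. With Proposition 6,
$$D(n)=Q(n)=G(n),$$
which proves Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 The upper bound

In the *free game*, any two disjoint entries may both be replaced by their union, wherever they stand in the list.

**Lemma 8.** The free game has score at most $B(n)$.

*Proof.* We use an entropy potential, as in lower bounds for Fourier circuits [Ai]. Attach to each entry $K_i$ a probability distribution $\mu_i$ with support $K_i$. Start with point masses, and at a merge replace both distributions by their average.

The two supports are disjoint. So each merge raises $\sum_iH(\mu_i)$ by exactly $2$, where $H$ is entropy in bits. For the same reason, every nonzero probability is always a power of $1/2$.

Suppose $\mu$ has nonzero probabilities $2^{-h_j}$. Since $e+1\le2^e$ for every *integer* $e$,
$$H(\mu)-(m-1)=\sum_j2^{-h_j}(h_j-m+1)\le\sum_j2^{-m}\le \frac n{2^m}.$$
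Summing over the $n$ entries shows that twice the score is at most $2B(n)$. ∎

Hence $G(n)\le B(n)$.

To bound $f(n)$, process the edges of a well-labelled graph in nondecreasing order, merging $K_a$ and $K_b$ at the edge $ab$. At every stage, each $j\in K_i$ is joined to $i$ by a nondecreasing walk of processed edges, and hence by a nondecreasing path.

Suppose $j\in K_a\cap K_b$ just before $ab$ is processed. Take such paths $\gamma_a$ and $\gamma_b$ from $j$ to $a$ and to $b$.

- If $b$ lies on $\gamma_a$, then the final segment of $\gamma_a$ and the edge $ba$ are two nondecreasing paths from $b$ to $a$.
- Otherwise, $\gamma_b$ and $\gamma_a$ followed by $ab$ are two nondecreasing paths from $j$ to $b$.

Both are impossible for a good labelling. So every merge is legal in the free game, and $f(n)\le B(n)$. The inequality $Q(n)\le f(n)$ is [Kl, Corollary 6.1].

### 5.2 A tiling construction

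Consider a rectangular grid, partly covered by non-overlapping $1\times1$ tiles and $2\times2$ tiles. Call the latter *large*. The *weight* of a row or column is the number of tiles meeting it. The row weights and the column weights have the same sum.

**Lemma 9.** Suppose the row weights $a_i$ and column weights $b_j$ are positive, with $\sum a_i=\sum b_j=n$. If there are $L$ large tiles, then
$$G(n)\ge\sum_iG(a_i)+\sum_jG(b_j)+L.$$

*Proof.* If $h$ consecutive entries satisfy $K_{i+1}<\dots<K_{i+h}$, we can treat them as singletons and score $G(h)$ on them. The resulting entries lie in their union. We use this in the first and last of three stages.

*Rows.* Split $[n]$ into intervals $X_1<X_2<\cdots$ with $|X_i|=a_i$, and score $G(a_i)$ on each. Assign the $a_i$ resulting entries, in order, to the tiles meeting row $i$, from left to right. A small tile receives one entry and a large tile receives two.

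*Large tiles.* Give each tile a centre: $j$ for a small tile in column $j$, and $j+\frac12$ for a large tile in columns $j,j+1$. Sort the entries by the centre of their tile, breaking ties by row. Entries from one row are already in the correct relative order. So the sorting needs only swaps of entries from different rows, which are legal.

The two entries of each large tile are now adjacent and increasing. Merge them, scoring $L$ in total. Each entry now lies in the union of the $X_i$ over the rows meeting its tile.

*Columns.* Assign the entry of a small tile to the column of that tile. Assign the two entries of a large tile, in order, to its two columns. Sort the entries by column, breaking ties from top to bottom.

We check that the required swaps are legal. Suppose two entries must change their relative order. They belong to different tiles, with centres $c\le c'$ and assigned columns $j\ge j'$. If $c=c'$, the tiles meet the same columns. If $c<c'$, then $j\le\lceil c\rceil\le\lfloor c'\rfloor\le j'$, so $j=j'$. In both cases the tiles meet a common column. They therefore occupy disjoint intervals of rows, and the swap is legal.

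The $b_j$ entries of column $j$ are now consecutive and increasing. Score $G(b_j)$ on them. ∎

Filling a $2\times h$ grid with small tiles gives $G(2h)\ge2G(h)+h$. With Lemma 8, this gives
$$G(2^e)=e2^{e-1}=B(2^e),\tag{3}$$
recovering the value found in [ELPSW, Kl]. The large tiles give the improvement between powers of two.

**Example.** In a $6\times3$ grid, put large tiles on $\{1,2\}\times\{1,2\}$, $\{3,4\}\times\{1,2\}$ and $\{5,6\}\times\{2,3\}$. Put small tiles on all remaining cells except $(4,3)$. The row weights are $2,2,2,1,2,2$ and the column weights are $4,3,4$. Since $G(3)\ge2$, we get $G(11)\ge5+10+3=18=\lfloor B(11)\rfloor$. Hence $D(11)=Q(11)=f(11)=18$.

### 5.3 Exact values

Let $2^m\le n<2^{m+1}$, and put $\alpha=\lfloor m/2\rfloor$ and $\beta=\lceil m/2\rceil$. Suppose $2^{\beta+1}$ divides $n$.

Take a grid with $M=n/2^\alpha$ rows and $N=n/2^\beta$ columns. Both numbers are even, so the grid divides into $2\times2$ blocks. Put $g=N-2^\alpha$, so that $0\le g\le N/2$.

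Choose a circulant $0/1$ matrix of order $N/2$ with $g$ ones in each row and column. Stack $2^{\beta-\alpha}$ copies of it to get an $M/2\times N/2$ matrix. Place a large tile in each block marked $1$, and four small tiles in each block marked $0$.

Every row has weight $N-g=2^\alpha$. Every column has weight $M-2^{\beta-\alpha}g=2^\beta$. The number of large tiles is $Mg/2=\frac n2(n/2^m-1)$. By Lemma 9 and (3),
$$G(n)\ge\frac{n\alpha}2+\frac{n\beta}2+\frac n2\Bigl(\frac n{2^m}-1\Bigr)=B(n).$$

### 5.4 All $n$

For $n<16$ we have $B(n)\le2n<13\sqrt n$, and there is nothing to prove. So assume $\alpha\ge2$.

Write $n=n_0+t$, where $2^{\beta+1}$ divides $n_0$ and $0\le t<2^{\beta+1}$. Then $n_0\ge2^m$. Start with the tiling for $n_0$ from §5.3. Mark the cell of each small tile and the two cells on one diagonal of each large tile. There are $n_0$ marked cells, with $2^\alpha$ in each row and $2^\beta$ in each column.

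Write $t=\sum_i2^{e_i}$, where $0\le e_i\le\alpha-1$ and each exponent below $\alpha-1$ occurs at most once. Choose disjoint sets $Z_i$ of marked cells, with $|Z_i|=2^{e_i}$, such that no two cells of one $Z_i$ share a row or column.

This can be done greedily. At each stage at least $n_0-t\ge2^{m-1}$ marked cells remain. They form a bipartite graph of maximum degree at most $2^\beta$. By König's edge-colouring theorem, this graph is a union of $2^\beta$ matchings. One of them has at least $2^{\alpha-1}$ cells.

Replace each large tile containing a chosen cell by two small tiles on its marked cells. This preserves all weights and removes at most $t$ large tiles.

Next, for each $i$, add a new row and a new column. Replace the tile at each $(x,y)\in Z_i$ by two small tiles. One goes in row $x$ of the new column, and the other in column $y$ of the new row. The old weights are unchanged, and the new row and column each have weight $2^{e_i}$.

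Lemma 9 and (3) now give
$$G(n)\ge B(n_0)-t+\sum_ie_i2^{e_i}\ge B(n_0)+(\alpha-2)t-2^\alpha.$$
The second inequality uses $\sum_{e<\alpha-1}(\alpha-1-e)2^e\le2^\alpha$. On the other hand,
$$B(n)-B(n_0)=\frac{t(m-1)}2+\frac{t(n+n_0)}{2^{m+1}}\le(\alpha+2)t.$$
Therefore
$$B(n)-G(n)\le4t+2^\alpha\le8\sqrt{2n}+\sqrt n<13\sqrt n.$$
This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

### 6.1 Facts about positroids

The *bases* of an $h$-dimensional subspace of $\mathbb R^n$ are the $h$-subsets of $[n]$ with nonzero Plücker coordinate. We use three known facts.

**(P1)** For $u\le v$ there is a complete flag $F_0\subset\dots\subset F_n=\mathbb R^n$ with nonnegative Plücker coordinates such that the bases of $F_k$ are the sets $x[k]$, $x\in[u,v]$. Any point of the positive Richardson cell will do ([KW, Lemma 3.11]; see also [RY, §4.5]).

**(P2)** The components of a positroid form a noncrossing partition [ARW]. So for distinct components $A,B$, either $A<B$, or $B<A$, or one lies between two consecutive elements of the other.

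**(P3)** (The lift [RY, §4.2].) Let $V\subset W$ have dimensions $h$ and $h+1$, and nonnegative Plücker coordinates $p$ and $p'$. Then some subspace of $\mathbb R^{\{0,\dots,n\}}$ has Plücker coordinate $p_J$ at $\{0\}\cup J$, and $p'_J$ at each $J$ not containing $0$.

Write $Ja$ for $J\cup\{a\}$. For $0<a<b<c$ outside $J$, the three-term Plücker relation of the lift reads
$$p_{Jb}\,p'_{Jac}=p_{Ja}\,p'_{Jbc}+p_{Jc}\,p'_{Jab}.$$
All terms are nonnegative, so we obtain:

**(∗)** If $Ja$ is a basis of $V$ and $Jbc$ is a basis of $W$, then $Jb$ is a basis of $V$ and $Jac$ is a basis of $W$.

Fix a flag as in (P1). Let $\pi_A$ be the coordinate projection onto $\mathbb R^A$. A set $A$ is a *separator* of $P_k$ if $|x[k]\cap A|$ is constant on $[u,v]$, or equivalently if $\pi_AF_k\subseteq F_k$. The components are the minimal nonempty separators.

The dimension of $F_h\cap\mathbb R^X$ is the minimum of $|J\cap X|$ over the bases $J$ of $P_h$. This minimum is $r_v(h,j)$ for $X=[j]$, and $h-r_u(h,j)$ for $X=(j,n]$. Hence
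$$\begin{aligned}v_h\le j&\iff F_h\setminus F_{h-1}\text{ contains a vector supported in }[j],\\ u_h> j&\iff F_h\setminus F_{h-1}\text{ contains a vector supported in }(j,n].\end{aligned}\tag{4}$$

### 6.2 Counting components

Let $\delta(u,v)$ be the number of pairs in Theorem 3. Let $c_k$ be the number of components of $P_k$. With several subscripts, $c$ denotes the number of minimal nonempty common separators of the indicated positroids.

Exactly one minimal common separator of $P_{k-1}$ and $P_k$ gains rank from $P_{k-1}$ to $P_k$. Call it $S_k$. On each of the others, $F_{k-1}$ and $F_k$ agree, so each is a component of both positroids. Thus $S_k$ contains $c_k-c_{k-1,k}+1$ components of $P_k$.

For a component $B$ of $P_k$ we have
$$\begin{aligned}B\subseteq S_k&\implies F_k\cap\mathbb R^B\not\subseteq F_{k-1},\\ B\subseteq S_{k+1}&\implies \pi_Bw\notin F_k\ \text{ for all } w\in F_{k+1}\setminus F_k.\end{aligned}\tag{5}$$
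Indeed, if either conclusion failed, $B$ would be a common separator that gains no rank in the step concerned.

By the first line of (5), a component of $P_k$ inside $S_k$ has not occurred with the same rank in an earlier $P_h$. Every other component of $P_k$ occurs with the same rank in $P_{k-1}$. The pairs that first occur at some step $k\ge1$ are those counted by $\delta$, together with the $n$ pairs $(\{j\},1)$. Hence
$$\delta(u,v)=\sum_{k=1}^n(c_k-c_{k-1,k}).\tag{6}$$

From now on fix $1\le k<n$ and $s=s_k$.

**Lemma 10.** If $S_k\cap S_{k+1}$ contains two components of $P_k$, then $u_k>u_{k+1}$ and $v_k<v_{k+1}$.

*Proof.* Let $A,B$ be two such components. Suppose first that $B$ lies between two consecutive elements of $A$.

The elements of $A$ to the left of $B$ do not form a separator. By basis exchange, $P_k|A$ therefore has bases $J_Aa$ and $J_Ac$ with $\{a\}<B<\{c\}$.

By (5), $\dim\pi_BF_{k+1}=\dim\pi_BF_k+1$. So a basis $J_B$ of $P_k|B$ extends to a basis $J_Bb$ of $\pi_BF_{k+1}$, with $b\in B$. Let $J$ be the union of $J_A$, $J_B$ and a basis of each other component of $P_k$. Then $Ja$ and $Jc$ are bases of $P_k$.

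A vector of $F_{k+1}$ vanishing on $Jbc$ vanishes on all of $B$. By (5) it lies in $F_k$. It vanishes on the basis $Jc$, so it is zero. Hence $Jbc$ is a basis of $P_{k+1}$. By (∗), $Jb$ is a basis of $P_k$. This is impossible, because $Jb$ has more elements in the separator $B$ than $Ja$ does.

By symmetry and (P2), we may therefore assume $A<B$. Put $j=\max A$. By (5), $F_k\setminus F_{k-1}$ contains a vector supported in $A$ and a vector supported in $B$. Also by (5), every vector of $F_{k+1}\setminus F_k$ is nonzero on both $A$ and $B$. Now (4) gives $v_k\le j<v_{k+1}$ and $u_{k+1}\le j<u_k$. ∎

### 6.3 The recurrence for $\delta$

We show that $\delta$ satisfies (R1) and (R2). The intervals compared in either rule have the same $P_h$ for all $h\ne k$. Indeed, the maps $x\mapsto x^\pm$ carry each interval into the other and preserve $x[h]$.

The terms of (6) involving $P_k$ sum to $-\gamma$, where
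$$\gamma=c_{k-1,k}+c_{k,k+1}-c_k.$$
So it suffices to compute $\gamma$.

**Rule (R1).** Suppose $u$ and $v$ both have an ascent, or both have a descent, at $k$.

The minimal common separators of $P_{k-1},P_k,P_{k+1}$ are obtained from the components of $P_k$ by uniting those in $S_k$ and uniting those in $S_{k+1}$. By Lemma 10, these two collections share at most one component. Hence
$$c_{k-1,k,k+1}=c_k-(c_k-c_{k-1,k})-(c_k-c_{k,k+1})=\gamma.$$

Put $X=[v_k]$ in the ascent case, and $X=(u_k-1,n]$ in the descent case. By (4),
$$F_k=F_{k-1}+(F_{k+1}\cap\mathbb R^X).$$
Coordinate projections preserve $\mathbb R^X$. Consequently,
$$\text{every common separator of }P_{k-1}\text{ and }P_{k+1}\text{ separates }P_k.\tag{7}$$
Thus $\gamma=c_{k-1,k+1}$. This number is unchanged by the slide, so $\delta$ satisfies (R1).

**Rule (R2).** Suppose $u$ has an ascent and $v$ has a descent at $k$. Then $[u,v]s=[u,v]$.

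A common separator of $P_{k-1}$ and $P_{k+1}$ gains rank $0$, $1$ or $2$ between them. Call it *odd* if it gains $1$, and *even* otherwise. We claim that the separators of $P_k$ are exactly the even common separators.

An even common separator contains both of $x_k,x_{k+1}$ for every $x\in[u,v]$, or neither of them for every such $x$. So it separates $P_k$.

Conversely, let $A$ separate $P_k$. Comparing $x$ with $xs$ shows that $x_k\in A$ if and only if $x_{k+1}\in A$. So
$$|x[k-1]\cap A|+|x[k+1]\cap A|=2\,|x[k]\cap A|$$
is constant on $[u,v]$. Multiplying $x$ by a transposition cannot change the two terms on the left in opposite directions. The Hasse diagram of $[u,v]$ is connected, so both terms are constant. Thus $A$ is an even common separator, proving the claim.

It follows that $\gamma=c_k$. The rank gains of the minimal common separators of $P_{k-1}$ and $P_{k+1}$ sum to $2$, so either none or exactly two of them are odd. Hence
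$$\gamma=c_{k-1,k+1}-\eta,$$
where $\eta=1$ if an odd common separator exists, and $\eta=0$ otherwise. The computation for (R1) applies to $[u,vs]$, and so
$$\delta(u,v)=\delta(u,vs)+\eta.$$

It remains to show that $\eta=\varepsilon$. If $\varepsilon=1$, Lemma 5 provides an odd common separator $[j]$. Conversely, let $A$ be odd. By (7), $|x[k]\cap A|$ is constant on $[u,vs]$. Exactly one of $u_k,u_{k+1}$ lies in $A$, so $us\notin[u,vs]$. Thus $\varepsilon=1$.

So $\delta$ satisfies (R1) and (R2). Since also $\delta(u,u)=0$, we conclude that $\delta=d$. ∎
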